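\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Spectrum of the Hill operator with Picard potentials]
{Spectrum of the Hill operator with Picard potentials: The classification in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the graphs that occur as the spectrum of
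\[L=\frac{d^2}{dx^2}-q(x+z_0)\quad\text{in }L^2(\R,\C),\]
where $q$ is an arbitrary elliptic finite-gap potential with periods $1$ and $\tau$, for all $\tau$ outside one countable set. Every component of the spectrum is an arc crossed by finitely many disjoint arcs. Two crossings can coexist only if $\re\tau$ is rational and all crossings lie on a horizontal axis of symmetry. Conversely, every graph of this form occurs for every $\tau$ with rational real part. For almost every $\tau$, all these operators are spectral operators of scalar type. For the Lam\'e potential of any genus we also describe the local structure of the spectrum for every $\tau$. In particular, at most three arcs pass through a point which is not a zero of the spectral polynomial, there is at most one such triple point, and it can exist only if $j(\tau)$ is transcendental.
\end{abstract}

\maketitle
\tableofcontents

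\section{Introduction}

Let $\tau$ be a point of the upper half plane $\HH$, and let $\Lambda_\tau$ be the lattice generated by $\omega_1=1$ and $\omega_2=\tau$. Its Weierstrass function, modular invariant and quasi-periods satisfy
\[
\wp'^2=4\wp^3-g_2\wp-g_3,\qquad j=\frac{1728g_2^3}{g_2^3-27g_3^2},\qquad \eta_k=-\int_z^{z+\omega_k}\wp,
\]
together with the Legendre relation $\tau\eta_1-\eta_2=2\pi i$.

A nonconstant elliptic function $q$ with periods $1$ and $\tau$ (not necessarily primitive) is a \emph{Picard potential} if all solutions of
\begin{equation}\label{eq-ode}
y''(z)=(q(z)+\la)y(z)
\end{equation}
are meromorphic in $\C$ for every $\la$. By a theorem of Gesztesy and Weikard \cite{GW}, these are exactly the elliptic finite-gap potentials. The simplest ones are the Lam\'e potentials $g(g+1)\wp$ and the Darboux--Treibich--Verdier potentials. There are infinitely many other families, and no explicit list is known; see \cite{CWW,GUW,Tr,TV}. Our subject is the spectrum $\sigma(L)$ of
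\[
L=\frac{d^2}{dx^2}-q(x+z_0)\quad\text{in }L^2(\R,\C),
\]
where the line $z_0+\R$ avoids the poles of $q$. The set $\sigma(L)$ is independent of $z_0$ and is a finite union of analytic arcs \cite{GW}. Their finite endpoints are zeros of the spectral polynomial $Q$ of $q$, which is monic of degree $2g+1$. We call $g$ the genus. Adding a constant to $q$ translates the spectrum, and we call $q$ \emph{normalized} if the zeros of $Q$ have sum zero. We write $d(\la)$ for the number of semi-arcs of $\sigma(L)$ issuing from $\la$.

Pastur and Tkachenko \cite{PT} discovered that spectral arcs of a complex Hill operator can intersect, and Tkachenko \cite{Tk} described the spectra of general periodic potentials in terms of Riemann surfaces. For Picard potentials, the question of which graphs occur has been studied one family at a time. The Lam\'e operator with $g=1$ has three graphs \cite{BG,GW2,HHV}. For $g=2$, Chen, Fu and Lin \cite{CFL} showed that nine graphs appear along $\re\tau=\frac12$. For $g=3$, Fu \cite{Fu} characterized the inner intersection points by a cubic equation and found ten graphs on two parts of the same line. A Darboux--Treibich--Verdier potential is treated in \cite{Fu2}. For the Lam\'e operator of arbitrary genus, Chen and Lin \cite{CL} proved that at most one endpoint has $d(\la)\ge3$.

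In the pictures of \cite{CFL,Fu}, every graph that persists on an interval of $\tau$ is assembled from pieces of one kind. Call a \emph{fishbone with $k\ge0$ ribs} the union of a simple arc, the spine, and $k$ pairwise disjoint bounded simple arcs, each of which crosses the spine at exactly one point, interior to both arcs. A set has \emph{type} $(k_0;k_1,\dots,k_p)$ if it is a disjoint union of fishbones with $k_0,\dots,k_p$ ribs, where the first spine is semi-infinite and the others are bounded.

\begin{center}
\begin{tikzpicture}
\draw[thick] (-4,0)--(-0.5,0);
\draw[thick] (0.4,0)--(2,0);
\draw[thick] (2.9,0)--(4,0);
\foreach \p in {-2.6,-1.5,1.2}{
\draw[thick] (\p-0.2,0.7) .. controls (\p+0.07,0.25) and (\p+0.07,-0.25) .. (\p-0.2,-0.7);
\fill (\p-0.2,0.7) circle (1.5pt);
\fill (\p-0.2,-0.7) circle (1.5pt);}
\foreach \p in {-0.5,0.4,2,2.9,4}{\fill (\p,0) circle (1.5pt);}
\draw (-4,0) node[below]{\scriptsize $-\infty$};
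\draw (0,-0.9) node[below]{Figure 1. A set of type $(2;1,0)$.};
\end{tikzpicture}
\end{center}

Our main theorem shows that this pattern governs all Picard potentials of all genera, and that it is caused by symmetry.

\begin{theorem}\label{thm-main}
There are a countable set $\mathcal E\subset\HH$ and a countable union $\mathcal W\subset\HH$ of real analytic arcs with the following property. Let $\tau\notin\mathcal E$, and let $q$ be any normalized Picard potential with periods $1,\tau$ and genus $g$. Then $Q$ has simple zeros, and $\sigma(L)$ is a union of $g+1$ simple analytic arcs. These meet only at \emph{crossings}, that is, at points where exactly two of them intersect orthogonally in their interiors. Moreover:
\begin{enumerate}
\item If $\tau\notin\mathcal W$, there is no crossing.
\item If there are two or more crossings, then $\re\tau\in\Q$ and $\sigma(L)$ is symmetric with respect to $\R$. Each crossing is then the intersection of a real arc with an arc that meets $\R$ only there and meets no third arc.
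\end{enumerate}
In particular, $\sigma(L)$ has type $(k_0;k_1,\dots,k_p)$ for some integers with $p+k_0+\dots+k_p=g$.
\end{theorem}

No further restriction on the type is possible.

\begin{theorem}\label{thm-exist}
Let $\re\tau\in\Q$, and let $p,k_0,\dots,k_p$ be nonnegative integers, not all zero. Then some Picard potential with periods $1,\tau$ has a spectrum of type $(k_0;k_1,\dots,k_p)$.
\end{theorem}

Together the two theorems give the classification: \emph{a graph is homeomorphic to the spectrum of a Picard potential for uncountably many $\tau$ if and only if it has one of the types listed in Theorem \ref{thm-exist}.} Combining Theorem \ref{thm-main} with a criterion of Gesztesy and Tkachenko \cite{GT}, we also obtain a spectral decomposition.

\begin{corollary}\label{cor-spectral}
If $\tau\notin\mathcal E\cup\mathcal W$, and hence for almost every $\tau$, then for every Picard potential with periods $1,\tau$ the operator $L$ is a spectral operator of scalar type in the sense of Dunford.
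\end{corollary}

The changes of type take place at exceptional values of $\tau$. There one sees points with $d=3$ for $g=1$ \cite{HHV}, and points with $d=6$ for $g=2$ and $g=3$ \cite{CFL,Fu}. The degree of the equation for intersection points would allow $d$ to be as large as $2g+2$. Our last theorem shows that these higher crossings never occur for the Lam\'e operator. It has no exceptional set.

\begin{theorem}\label{thm-lame}
Let $q=g(g+1)\wp$ with any $g\ge1$, and let $\tau\in\HH$.
\begin{enumerate}
\item If $j(\tau)$ is algebraic, then $d(\la)=\ord_\la Q$ at every zero of $Q$, and $d(\la)\in\{2,4\}$ at every other point of $\sigma(L)$.
\item If $j(\tau)$ is transcendental, then $Q$ has simple zeros, and the conclusion of (1) holds at all points of $\sigma(L)$ except at most one. An exceptional point is either a zero of $Q$ with $d=3$, or a point with $Q\ne0$ and $d=6$.
\end{enumerate}
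\end{theorem}

For instance, all the tori on which a point with $d=3$ or $d=6$ was found in \cite{CFL,Fu,HHV} have transcendental $j$-invariant.

The proofs do not use explicit formulas for $Q$. We start from the identity $d\mu_1\wedge d\mu_2=\frac12d\la\wedge d\tau$ for the two Floquet exponents. For Darboux--Treibich--Verdier potentials this is the universal law of Chen and Lin \cite{CL2}, and we derive the version we need by the standard argument for Whitham deformations (cf. \cite{GS}). It implies that a crossing can persist only along a curve of $\tau$'s. The main new step concerns two crossings that persist along the same curve. They produce algebraic relations between quasi-modular forms at $\tau$ and at the Schwarz reflection of $\tau$ in the curve. Using the Ax--Schanuel theorem of Pila and Tsimerman \cite{PiT}, we deduce that the curve is a rational vertical line, and then that the whole spectrum is symmetric. Theorem \ref{thm-exist} rests on a density argument in the spirit of Colombo, Pirola and Previato \cite{CPP}. Theorem \ref{thm-lame} combines Schneider's transcendence theorem with a perturbation argument at $\tau=i\infty$.

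\begin{remark}
The set $\mathcal E$ is not effective, and it contains all $\tau$ with $j(\tau)$ algebraic. We do not determine the order in which the types appear along a vertical line. We also do not know whether Theorem \ref{thm-lame} (2) holds for all Picard potentials.
\end{remark}

\section{Spectral theory of Picard potentials}\label{sec-pre}

The material of this section is essentially classical. We include proofs because we need it for families, and for spectral polynomials with multiple zeros. In this section a prime denotes $d/dz$.

\begin{theorem}[\cite{GW,GUW}]\label{thm-GW}
A nonconstant elliptic function $q$ is a Picard potential if and only if
\begin{equation}\label{eq-F}
F'''=4(q+\la)F'+2q'F
\end{equation}
has a solution $F(z,\la)$ which is a monic polynomial in $\la$. The coefficients of $F$ are then differential polynomials in $q$, and $q=q_0+\sum_i m_i(m_i+1)\wp(z-p_i)$ with $q_0\in\C$ and positive integers $m_i$.
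\end{theorem}

The leading coefficient of any solution of \eqref{eq-F} that is polynomial in $\la$ is constant. Hence all such solutions are multiples, by polynomials in $\la$, of the monic solution of least degree. From now on $F$ is this solution and $g\ge1$ is its degree. Among the monic solutions it is characterized by $F(\cdot,\la)\not\equiv0$ for all $\la$. The spectral polynomial is
\begin{equation}\label{eq-Q}
Q(\la)=(q+\la)F^2+\tfrac14F'^2-\tfrac12FF'',
\end{equation}
which is independent of $z$. We put $w=\sqrt{Q(\la)}$.

The operator $y\mapsto Fy'-\frac12F'y$ acts on the solutions of \eqref{eq-ode}. In terms of Cauchy data at $z_0$ its matrix is
\[
X(\la)=\begin{pmatrix}-\frac12F'&F\\ (q+\la)F-\frac12F''&\frac12F'\end{pmatrix}\bigg|_{z=z_0},\qquad X^2=Q\cdot I .
\]
This traceless matrix never vanishes, and it commutes with the monodromy matrix $M_k(\la)\in SL(2,\C)$ of $z\mapsto z+\omega_k$. Therefore
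\begin{equation}\label{eq-M}
M_k=\tfrac12\Delta_kI+\beta_kX,\qquad k=1,2,
\end{equation}
with entire functions $\Delta_k,\beta_k$. Define the Floquet exponents $\mu_k$ by $e^{\pm\mu_k}=\frac12\Delta_k\pm\beta_kw$. The pair $(\mu_1,\mu_2)$ is determined by $\la$ up to a common sign and up to $(2\pi i\Z)^2$.

\begin{lemma}\label{lem-mu}
There are polynomials $A=\la^g+\cdots$ and $B=N\la^{g-1}+\cdots$, where $N=\frac12\sum m_i(m_i+1)$, and a polynomial $G$ in $\la$ with elliptic coefficients, such that
\begin{gather}
F=A-B\wp+G',\label{eq-AB}\\
\partial_\la\mu_k=\frac{P_k}{2w},\qquad P_1=P:=A+\eta_1B,\qquad P_2=\tau P-2\pi iB.\label{eq-P}
\end{gather}
Near a zero of $Q$ and near $\infty$, respectively, we have
\begin{equation}\label{eq-local}
\mu_k=c_k+b_k(\la)w,\qquad \mu_k=c_k+\sqrt\la\,\big(\omega_k+O(1/\la)\big).
\end{equation}
Here $c_k\in\pi i\Z$, the function $b_k$ is holomorphic, and the error term is holomorphic in $1/\la$.
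\end{lemma}

\begin{proof}
Let $Q(\la)\ne0$, and let $\psi_\pm$ be eigenfunctions of $X$ for the eigenvalues $\pm w$. Then $\psi_\pm'/\psi_\pm=(F'\pm2w)/2F$, so we may assume that $\psi_+\psi_-=F$ and $\psi_+'\psi_--\psi_+\psi_-'=2w$. The single-valued function
\begin{equation}\label{eq-H}
H=\psi_-\,\partial_\la\psi_+'-\psi_-'\,\partial_\la\psi_+
\end{equation}
satisfies $H'=F$ and $H(z+\omega_k)-H(z)=2w\,\partial_\la\mu_k$. Thus $F$ has no residues, which gives \eqref{eq-AB}, and $2w\,\partial_\la\mu_k=A\omega_k+B\eta_k$, which gives \eqref{eq-P}. The leading terms of $A$ and $B$ come from $F=\la^g+(\mathrm{const}-\frac12q)\la^{g-1}+\cdots$. The first formula in \eqref{eq-local} follows from $\sinh\mu_k=\beta_kw$. The second follows by integrating \eqref{eq-P}, since $\mu_k$ is odd in $w$ modulo $2\pi i$.
\end{proof}

By Rofe-Beketov's theorem \cite{RB}, $\sigma(L)=\Delta_1^{-1}([-2,2])$. Thus, for any zero $E$ of $Q$,
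\begin{equation}\label{eq-sigma}
\sigma(L)=\{\la:\re\mu_1(\la)=0\},\qquad \re\mu_1(\la)=\re\int_E^\la\frac{P\,d\la}{2w}.
\end{equation}
For $q=12\wp$, the polynomial $P$ is a constant multiple of the cubic in \cite[Theorem 1.1]{Fu}.

\begin{lemma}\label{lem-arcs}
For every $\la_0\in\sigma(L)$,
\begin{equation}\label{eq-d}
d(\la_0)=2+2\ord_{\la_0}P-\ord_{\la_0}Q.
\end{equation}
If $PQ$ has simple zeros, then $\sigma(L)$ is a union of $g+1$ simple analytic arcs, exactly one of which is unbounded. They meet only at crossings, and the crossings are the zeros of $P$ in $\sigma(L)$.
\end{lemma}

\begin{proof}
The function $(\mu_1-\mu_1(\la_0))^2$ is holomorphic near $\la_0$, and by \eqref{eq-P} its order of vanishing is the right side of \eqref{eq-d}. Locally, $\sigma(L)$ is the set where this function is real and nonpositive. This proves \eqref{eq-d}. Similarly, \eqref{eq-local} shows that exactly one semi-arc ends at $\infty$. The spectrum contains no closed curve, by the maximum principle for $\im\Delta_1$. If $PQ$ has simple zeros, then $\sigma(L)\cup\{\infty\}$ is therefore a finite forest with $2g+2$ leaves, whose other vertices have degree $4$. The arcs are obtained by passing straight through these vertices.
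\end{proof}

\begin{lemma}\label{lem-real}
Suppose that $P$ and $Q$ are real, that $PQ$ has simple zeros, and that every crossing is a real point at which $Q<0$. Then $\sigma(L)$ is symmetric with respect to $\R$, and each component of $\{\la\in\R:Q(\la)\le0\}$ is one of the $g+1$ arcs. The second arc through a crossing meets $\R$ nowhere else and contains no other crossing.
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{eq-sigma}. If the second arc returned to $\R$, then a part of it and the mirror image of that part would form a closed curve in $\sigma(L)$. All crossings are real, so this arc contains only one.
\end{proof}

\section{Zeros of the spectral polynomial}\label{sec-def}

We consider triples $(Q,P_1,P_2)$ that depend holomorphically on a parameter $t$ in a disc, and we write a dot for $\partial_t$. Two kinds of families are needed.
\begin{itemize}
\item[(A)] The triple belongs to a Picard potential with periods $1,\tau(t)$, and $q$ and $F$ depend holomorphically on $t$ away from their poles.
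\item[(B)] $Q$ is monic of degree $2g+1$ with simple zeros, $P_1$ and $P_2$ have degree $g$ and leading coefficients $1$ and $\tau(t)$, and the periods of $P_k\,d\la/2w$ on the curve $w^2=Q$ are independent of $t$. Here $\mu_k$ denotes the integral of $P_k\,d\la/2w$ from a zero of $Q$.
\end{itemize}
A family of kind (A) in which $Q$ has simple zeros is also of kind (B). In both cases, the branches of $(\mu_1,\mu_2)$ differ by a common sign and by constants independent of $t$. Moreover, \eqref{eq-local} holds with constants $c_k$ independent of $t$, and the other terms are jointly holomorphic. In case (A) this follows from \eqref{eq-M}, and in case (B) the $c_k$ are half-periods.

\begin{lemma}\label{lem-law}
In both cases we have, on the $(\la,t)$-space,
\begin{equation}\label{eq-law}
d\mu_1\wedge d\mu_2=\tfrac12\,d\la\wedge d\tau .
\end{equation}
If $\dot\tau\neq0$, then $dQ\ne0$ at every zero of $Q$, and
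\begin{equation}\label{eq-gcd}
\gcd(P_1,P_2)=\gcd(Q,\partial_\la Q).
\end{equation}
\end{lemma}

\begin{proof}
The function $W=\dot\mu_2\,\partial_\la\mu_1-\dot\mu_1\,\partial_\la\mu_2$ is single-valued in $\la$ and holomorphic where $Q\ne0$. Near a zero of $Q$,
\begin{equation}\label{eq-wedge}
d\mu_1\wedge d\mu_2=Q\,db_1\wedge db_2+\tfrac12\,dQ\wedge(b_1\,db_2-b_2\,db_1),
\end{equation}
so $W$ is entire in $\la$. By \eqref{eq-local} it tends to $\dot\tau/2$ at $\infty$. This proves \eqref{eq-law}.

Let $\dot\tau\ne0$. Then $P_1$ and $P_2$ have no common zero where $Q\ne0$. At a zero of $Q$, formula \eqref{eq-wedge} shows that $dQ\ne0$ and $(b_1,b_2)\ne(0,0)$. Since $P_k=b_k\,\partial_\la Q+2Q\,\partial_\la b_k$, we obtain \eqref{eq-gcd}.
\end{proof}

The next lemma is an analytic form of the rigidity of hyperelliptic tangential covers (cf. \cite{TV}). It allows arbitrary complex periods.

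\begin{lemma}\label{lem-rigid}
Consider a family of kind (B) in which $\tau$ is constant, the zeros of $Q$ have sum zero, and $\rho=P_2/P_1$ is not constant in $\la$. Then $(Q,P_1,P_2)$ is independent of $t$.
\end{lemma}

\begin{proof}
We may restrict $t$ to a disc on which the zeros of $P_1Q$ are holomorphic and have constant multiplicities. The function $V=\dot\mu_1/\partial_\la\mu_1$ is single-valued in $\la$, bounded at $\infty$, and holomorphic away from these zeros. Near such a zero $\la_*(t)$ we can write
\[
\mu_1=a(t)+(\la-\la_*)^{m/2}U(\la,t)
\]
with an integer $m\ge1$ and a nonvanishing holomorphic function $U$. If $\dot a=0$, then $V\to-\dot\la_*$ as $\la\to\la_*$. At zeros of $Q$ the function $a$ is constant. We show that $\dot a=0$ at the other zeros as well.

Suppose that $Q(\la_*)\ne0$ and $\dot a\ne0$ for some $t$. Then $d\mu_1\ne0$ at $(\la_*,t)$, so by \eqref{eq-law} we have $\mu_2=\Phi(\mu_1)$ nearby, with $\Phi$ holomorphic. Fix this $t$. As $\la_*$ is a critical point of $\mu_1$, there is a local biholomorphism $\iota\ne\mathrm{id}$ at $\la_*$ with $\mu_1\circ\iota=\mu_1$. It preserves $\rho=\Phi'(\mu_1)$, so it is an algebraic function. It also preserves $P_1^2\,d\la^2/Q$.

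Continue $\iota$ to $\infty$ along a ray avoiding its singularities. The ray has infinite length in the metric $|P_1\,d\la/w|$, whose singularities in $\C$ are integrable along Puiseux arcs. Hence $\iota(\la)\to\infty$. In the coordinate $\zeta=\mu_1-c_1\sim\sqrt\la$, the map $\iota$ has the form $\zeta\mapsto\pm\zeta+c$. Now $\rho$ is a nonconstant even function of $\zeta$, holomorphic at $\infty$, so it has no nonzero period. Thus $c=0$ and $\iota=\mathrm{id}$, a contradiction.

By Liouville's theorem, $V$ is independent of $\la$, and it equals $-\dot E$ for every zero $E$ of $Q$. The sum of these zeros vanishes, so $V=0$. Hence $\dot Q=0$ and $\dot\mu_1=0$, and then $\dot\mu_2=0$ by \eqref{eq-law}.
\end{proof}

Where $g_2g_3\ne0$, put
\[
u=\frac{g_3}{g_2},\qquad \theta=\frac{\eta_1}{u},\qquad J=\frac{g_2}{u^2}=\frac{g_3}{u^3}=\frac{27j}{j-1728},
\]
and introduce the rescaled polynomials
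\[
\widehat Q=u^{-2g-1}Q(u\la),\qquad \widehat A=u^{-g}A(u\la),\qquad \widehat B=u^{1-g}B(u\la).
\]
Then $u^{-g}P(u\la)=\widehat A+\theta\widehat B$.

\begin{proposition}\label{prop-family}
Let $j(\tau_0)$ be transcendental, and let $q$ be a normalized Picard potential with periods $1,\tau_0$. Then $Q$ has simple zeros, and $A$ and $B$ are coprime. Moreover, $q$ lies in a normalized family of kind (A), with parameter $\tau$ near $\tau_0$, in which the coefficients of $\widehat Q,\widehat A,\widehat B$ are functions of $\tau$ algebraic over $\Q(j)$.
\end{proposition}

\begin{proof}
The functions $\mathsf x=\wp/u$ and $\mathsf y=\wp'/u^{3/2}$ satisfy $\mathsf y^2=4\mathsf x^3-J\mathsf x-J$. The derivation $u^{-1/2}d/dz$ sends $\mathsf x$ to $\mathsf y$ and $\mathsf y$ to $6\mathsf x^2-J/2$. Write $q/u$, and the coefficients of $u^{-g}F(z,u\la)$ and $u^{1/2-g}G(z,u\la)$, in the form $r_1(\mathsf x)+r_2(\mathsf x)\mathsf y$ with rational functions $r_1,r_2$. Let $\Bbbk\subset\C$ be the field generated by $j(\tau_0)$, the coefficients of all these rational functions, the coefficients of $\widehat A$ and $\widehat B$, and the zeros of $\widehat Q$.

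Choose a transcendence basis $t_1^0=j(\tau_0),t_2^0,\dots,t_n^0$ of $\Bbbk$ over $\Q$. The implicit function theorem, applied to a primitive element, embeds $\Bbbk$ in the ring of holomorphic germs in $(t_1,\dots,t_n)$ at $(t_1^0,\dots,t_n^0)$, in such a way that each number is the value of its germ. Define $\tau$ near $\tau_0$ by $j(\tau)=t_1$. After rescaling, \eqref{eq-F}, \eqref{eq-Q}, \eqref{eq-AB} and the factorization of $Q$ are polynomial identities over $\Bbbk$, so they hold for the germs. The condition that $X(\la)\ne0$ for all $\la$ is open. By Theorem \ref{thm-GW}, we obtain a holomorphic family of normalized Picard potentials of genus $g$, in which the zeros of $Q$ have constant multiplicities.

Vary $t_1$ alone. Along a multiple zero of $Q$ we would have $dQ=0$. So by Lemma \ref{lem-law}, $Q$ has simple zeros and $\gcd(A,B)=\gcd(P_1,P_2)=1$.

Now vary any one of $t_2,\dots,t_n$. The ratio $P_2/P_1=\tau-2\pi iB/P$ is not constant in $\la$, so by Lemma \ref{lem-rigid} the polynomials $Q,A,B$ do not change. The coefficients of $\widehat Q,\widehat A,\widehat B$ are therefore annihilated by all derivations of $\Bbbk$ over $\Q(t_1^0)$, and so they are algebraic over this field. Freezing $t_2,\dots,t_n$ gives the required family.
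\end{proof}

\section{Inner intersection points}\label{sec-inner}

In this section a prime denotes $d/d\tau$. Ramanujan's differential equations read
\begin{equation}\label{eq-ram}
j'=-\frac{9i}{\pi}ju,\qquad u'=\frac{i}{\pi}u^2\Big(\theta+3-\frac J6\Big),\qquad \eta_1'=\frac{i}{24\pi}u^2(12\theta^2-J).
\end{equation}
In particular $\C(j,u,\theta)=\C(j,j',j'')$. We use the following two transcendence results.

\begin{theorem}\label{thm-trans}
\begin{enumerate}
\item \textup{(Mahler \cite{Ma})} The functions $\tau,j,u,\theta$ are algebraically independent over $\C$.
\item \textup{(Pila--Tsimerman \cite[Theorem 1.3]{PiT})} Let $s(\tau)$ be a nonconstant holomorphic germ with values in $\HH$. If the field generated by $\tau$, $s$ and the values of $j,j',j''$ at $\tau$ and at $s$ has transcendence degree at most $6$ over $\C$, then $j(\tau)$ and $j(s)$ satisfy a modular equation. Consequently $s$ is a M\"obius transformation in $GL_2^+(\Q)$.
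\end{enumerate}
\end{theorem}

By a \emph{chart} we mean a disc $U\subset\HH$ with rational radius and center in $\Q(i)$, on which $g_2g_3\ne0$, together with polynomials $Q,A,B$ such that:
\begin{itemize}
\item they come from a normalized family of kind (A) with parameter $\tau\in U$;
\item the coefficients of $\widehat Q,\widehat A,\widehat B$ are algebraic over $\Q(j)$;
\item $PQ$ has simple zeros for every $\tau\in U$.
\end{itemize}
There are only countably many charts. In a chart, $A$ and $B$ are coprime for each $\tau$ by \eqref{eq-gcd}, and the zeros $\la_1,\dots,\la_g$ of $P$ are holomorphic on $U$. Put
\[
R=\frac AB,\qquad h=\frac{Q}{B^2},\qquad T_i(\tau)=\mu_1(\la_i(\tau),\tau),
\]
with a holomorphic choice of branch for each $T_i$. Then $\la_i$ is a crossing if and only if $\re T_i=0$. At $\la_i$ we have $\partial_\la\mu_1=0$ and $\partial_\la\mu_2=-\pi iB/w$. So \eqref{eq-law} gives $T_i'=w/(2\pi iB)$, and hence
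\begin{equation}\label{eq-T}
R(\la_i)=-\eta_1,\qquad h(\la_i)=-4\pi^2(T_i')^2\ne0.
\end{equation}
We first show that the plane curve parametrized by $(R,h)$ determines the spectral data.

\begin{lemma}\label{lem-curve}
Let $K$ be a field of characteristic zero. Let $Q,A,B\in K[\la]$ have leading terms $\la^{2g+1},\la^g,N\la^{g-1}$, where $N\ne0$. Assume that $Q$ has simple zeros with sum zero, and that $A$ and $B$ are coprime. Let $\widetilde Q,\widetilde A,\widetilde B$ be a second such triple with the same $g$ and $N$. Suppose that $\ell,\tilde\ell$ are elements of an extension field, both transcendental over $K$, and that
\[
\widetilde R(\tilde\ell)=R(\ell)+\kappa,\qquad \tilde h(\tilde\ell)=c\,h(\ell)
\]
with $\kappa\in K$ and $c\in K^\times$. Then $\tilde\ell=\ell$, $\widetilde Q=Q$, $\widetilde B=B$ and $\widetilde A=A+\kappa B$.
\end{lemma}

\begin{proof}
The only common pole of $R=A/B$ and $h/R^2=Q/A^2$ is $\la=\infty$. So this is the only place of $K(\la)$ above its restriction to $K(R,h)$. It has residue degree one, and it is unramified because $R$ has a simple pole there. Hence $K(R,h)=K(\la)$.

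It follows that $K(\ell)=K(\tilde\ell)$. The description of $\infty$ just given is unchanged when $(R,h)$ is replaced by $(R+\kappa,ch)$. Thus $\ell$ and $\tilde\ell$ have the same pole, and $\tilde\ell=\alpha\ell+\beta$ with $\alpha,\beta\in K$. Since $R\sim\la/N$ and $h\sim\la^3/N^2$, we get $\alpha=c=1$. The monic squarefree polynomials $\widetilde Q(\la+\beta)$ and $Q(\la)$ then differ by a square factor in $K(\la)$, so they are equal. The normalization gives $\beta=0$, and the other assertions follow.
\end{proof}

\begin{proposition}\label{prop-two}
Suppose that in some chart $\re T_1=\re T_2=0$ on a regular real analytic arc $\Gamma\subset U$, and let $\tau_0\in\Gamma$. Then $\re\tau_0\in\Q$. At $\tau=\tau_0$, the polynomials $P,Q$ and the points $\la_1,\la_2$ are real, and $Q(\la_1),Q(\la_2)<0$.
\end{proposition}

\begin{proof}
We work in the field $\mathcal M$ of meromorphic germs at $\tau_0$. Let $\mathcal A$ and $K$ be the subfields of germs algebraic over $\C(j)$ and over $\C(j,u)$, respectively. Then $Q,A,B\in K[\la]$. By Mahler's theorem $\eta_1$ is transcendental over $K$, and by \eqref{eq-T} so are $\la_1$ and $\la_2$.

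\medskip
\textbf{Step 1: Two invariants of the curve $(T_1,T_2)$.} Put
\[
f=\frac{dT_2}{dT_1},\qquad e=\frac{d^2T_2}{dT_1^2}=\frac{f'}{T_1'}.
\]
We have $R(\la_2)=R(\la_1)$ and $h(\la_2)=f^2h(\la_1)$. If $f$ were constant, Lemma \ref{lem-curve} would give $\la_1=\la_2$. So $f$ is nonconstant and $e\ne0$.

Say that $\phi\in\mathcal M$ has weight $m$ if $\phi^2/u^m$ is algebraic over $\C(j,\theta)$. By \eqref{eq-ram}, differentiation raises the weight by $2$. By \eqref{eq-T}, $T_i'$ has weight $3$. Hence $f$ has weight $0$ and $e$ has weight $-1$, that is,
\begin{equation}\label{eq-fe}
f\ \text{ and }\ e^2u\ \text{ are algebraic over }\C(j,\theta).
\end{equation}
As $u$ is transcendental over $\C(j,\theta)$, the germs $f$ and $e$ are algebraically independent over $\C$.

\medskip
\textbf{Step 2: Reflection in $\Gamma$ is modular.} For $\phi\in\mathcal M$, let $\tilde\phi\in\mathcal M$ be the germ that agrees with $\bar\phi$ on $\Gamma$. The map $\phi\mapsto\tilde\phi$ is a conjugate-linear automorphism of $\mathcal M$. Put $s=-\tilde\tau$. The lattice conjugate to $\Lambda_\tau$ is $\Lambda_{-\bar\tau}$, so
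\[
\tilde\jmath=j(s),\qquad \tilde u=u(s),\qquad \tilde\theta=\theta(s).
\]
Since $T_1$ and $T_2$ are imaginary on $\Gamma$, we have $\tilde f=f$ and $\tilde e=-e$. Applying the automorphism to \eqref{eq-fe}, we see that
\begin{equation}\label{eq-fe2}
f\ \text{ and }\ e^2\tilde u\ \text{ are algebraic over }\C(\tilde\jmath,\tilde\theta).
\end{equation}
Thus $\C(j,u,\theta,f,e)$ and $\C(\tilde\jmath,\tilde u,\tilde\theta,f,e)$ both have transcendence degree $1$ over $\C(f,e)$. Their compositum has transcendence degree at most $4$ over $\C$, and at most $6$ after $\tau$ and $s$ are adjoined. By Theorem \ref{thm-trans} (2),
\[
\tilde\jmath\in\mathcal A,\qquad s=\frac{a\tau+b}{m\tau+n}\quad\text{with }a,b,m,n\in\Z,\quad an-bm>0.
\]

\medskip
\textbf{Step 3: $\Gamma$ is vertical.} Differentiating the algebraic relation between $\tilde\jmath$ and $j$, and using \eqref{eq-ram}, we get $s'\tilde u=\phi u$ with $\phi\in\mathcal A^\times$. The logarithmic derivative of this identity gives, for some $\kappa\in\mathcal A$,
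\begin{equation}\label{eq-eta}
s'\tilde\eta_1=\eta_1+\pi i\frac{s''}{s'}+\kappa u,\qquad\text{that is,}\qquad
\phi\tilde\theta=\theta+\kappa-\frac{2\pi im}{(m\tau+n)u}.
\end{equation}
Let $\mathcal B$ be the field of germs algebraic over $\C(j,\theta,\tilde\theta)$. By \eqref{eq-fe} and \eqref{eq-fe2} it contains $u/\tilde u$, and hence $s'$. If $m\ne0$, it follows that $\tau\in\mathcal B$, and then $u\in\mathcal B$ by \eqref{eq-eta}. This contradicts Mahler's theorem, because $\mathcal B$ has transcendence degree at most $3$. So $m=0$. Since $s=-\bar\tau$ on $\Gamma$, we conclude that $s=\tau+b/n$, and that $\re\tau=-b/(2n)$ on $\Gamma$.

\medskip
\textbf{Step 4: The spectral data are real.} Now $s'=1$, so $\tilde\jmath,\tilde u\in K$ and $\tilde\eta_1=\eta_1+\kappa u$. Therefore the automorphism maps $K$ into itself. Applying it to the coefficients of $Q,A,B$ gives a second triple $\widetilde Q,\widetilde A,\widetilde B$ over $K$. As $\Gamma$ is vertical and $T_i$ is imaginary on $\Gamma$, the derivative $T_i'$ is real on $\Gamma$. By \eqref{eq-T}, $h(\la_i)$ is then negative on $\Gamma$, and
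\[
\widetilde R(\tilde\la_i)=R(\la_i)-\kappa u,\qquad \tilde h(\tilde\la_i)=h(\la_i),\qquad i=1,2.
\]
Lemma \ref{lem-curve} yields $\tilde\la_i=\la_i$, $\widetilde Q=Q$, $\widetilde B=B$ and $\widetilde A=A-\kappa uB$. Consequently $\widetilde P=\widetilde A+\tilde\eta_1\widetilde B=P$. So $\la_i,Q,B,P$ are real at $\tau_0$, and $Q(\la_i)=h(\la_i)B(\la_i)^2<0$.
\end{proof}

\section{Proof of the classification}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\mathcal E_0$ be the set of $\tau$ at which $g_2g_3=0$, or at which the numbers $j(\tau)$ and $\theta(\tau)$ are algebraically dependent over $\Q$. It is countable, because the functions $j$ and $\theta$ are algebraically independent.

In each chart, the sets $Z_i=\{\tau\in U:\re T_i=0\}$ are regular real analytic curves (possibly empty), since $T_i'\ne0$. Let $\mathcal W$ be the union of all $Z_i$ over all charts. Let $\mathcal E$ consist of $\mathcal E_0$ and the isolated points of all the sets $Z_i\cap Z_k$, $i\ne k$, over all charts. Then $\mathcal E$ is countable.

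Let $\tau_0\notin\mathcal E$, and let $q$ be a normalized Picard potential with periods $1,\tau_0$. By Proposition \ref{prop-family}, $Q$ has simple zeros, and $A$ and $B$ are coprime. The zeros of $\widehat A+\theta\widehat B$ solve $\widehat A/\widehat B=-\theta(\tau_0)$, so they are transcendental over $\Q(j(\tau_0))$. The zeros of $\widehat Q$ and the critical points of $\widehat A/\widehat B$ are algebraic over this field. Hence $PQ$ has simple zeros, and Lemma \ref{lem-arcs} applies. Moreover, the family of Proposition \ref{prop-family} restricts to a chart containing $\tau_0$. This proves the first assertion and (1).

Suppose that $\la_i$ and $\la_k$ are distinct crossings. Then $\tau_0$ is a non-isolated point of $Z_i\cap Z_k$. The real analytic function $\re T_k$ therefore vanishes identically on an arc of $Z_i$ through $\tau_0$, and Proposition \ref{prop-two} applies. Since the pair of crossings was arbitrary, Lemma \ref{lem-real} gives (2).

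In case (2), each component of $\sigma(L)$ is a single arc or a fishbone with a real spine, and the unbounded arc is real. If there is at most one crossing, the assertion about the type is clear.
\end{proof}

\begin{remark}
A single crossing does occur for uncountably many $\tau$ with $\re\tau\notin\Q$. Take $q=2\wp$, so that $P=\la+\eta_1$. The function $\eta_1+\wp(\frac12)$ has a zero $\tau_*$, which is the tripod case of \cite{HHV}. Near $\tau_*$, integration of \eqref{eq-P} from $\wp(\frac12)$ to $-\eta_1$ shows that $(T_1-c_1)^2$ equals $(\eta_1+\wp(\frac12))^3$ times a nonvanishing holomorphic function. So there is a crossing along at least three arcs issuing from $\tau_*$ in distinct directions, and they cannot all be vertical.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor-spectral}]
Write $M_1=(m_{ab})$. By \cite[Theorem 1]{GT}, $L$ is a spectral operator of scalar type if and only if the three quotients
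\[
\frac{m_{12}}{\partial_\la\Delta_1},\qquad \frac{m_{21}}{(1+|\la|)\,\partial_\la\Delta_1},\qquad \frac{m_{11}-m_{22}}{(1+|\la|^{1/2})\,\partial_\la\Delta_1}
\]
are bounded on $\sigma(L)$. We have $\partial_\la\Delta_1=2\sinh\mu_1\,\partial_\la\mu_1=\beta_1P$. By \eqref{eq-M}, the quotients are the values at $z_0$ of
\[
\frac FP,\qquad \frac{(q+\la)F-\frac12\partial_z^2F}{(1+|\la|)P},\qquad \frac{-\partial_zF}{(1+|\la|^{1/2})P}.
\]
They are bounded at $\infty$, since $F$ and $P$ have degree $g$. For $\tau\notin\mathcal E\cup\mathcal W$, the preceding proof shows that $P$ has no zero on $\sigma(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
Write $\tau=r+ib$ and $g=p+k_0+\dots+k_p$. Let $Q$ be any real monic polynomial of degree $2g+1$ with simple zeros, and let $C$ be the compact curve $w^2=Q$. There are unique polynomials $P$ and $P_*$, with leading terms $\la^g$ and $ib\la^g$, such that
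\[
\Theta=\frac{P\,d\la}{2w},\qquad \Theta_*=\frac{P_*\,d\la}{2w}
\]
have purely imaginary periods. Indeed, the real parts of the periods of a holomorphic differential can be prescribed arbitrarily and determine it. These polynomials depend real analytically on $Q$. By uniqueness, $P$ and $iP_*$ are real.

\medskip
\textbf{Step 1: An open set of curves of the right shape.} Call $Q$ \emph{good} if the set $\{\la\in\R:Q\le0\}$ has $p+1$ components $I_0,\dots,I_p$, ordered from the left, and $P$ has $k_i$ simple zeros in the interior of $I_i$ and one simple zero in each of the $p$ gaps between these intervals. This condition is open, and it is invariant under real translations and positive dilations of $\la$. We show that good polynomials exist.

Take a monic $Q_0$ of degree $2p+1$ with distinct real zeros, and define $I_0,\dots,I_p$ from $Q_0$. Choose a set $Y$ consisting of $k_i$ interior points of $I_i$ for each $i$, and put
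\[
Q=Q_0\prod_{c\in Y}\big((\la-c)^2+\varepsilon^2\big).
\]
Consider the integrals of $\Theta$ over the $p$ gaps, and over small fixed circles around the points of $Y$. They are real because $P$ is real. They are also periods or half-periods, so they vanish. This gives $g$ linear equations for the $g$ lower coefficients of $P$, and the equations are continuous up to $\varepsilon=0$.

At $\varepsilon=0$, the equations force a real polynomial to vanish on $Y$ and at some point of each open gap. No nonzero polynomial of degree less than $g$ does so. Hence the limit system is nonsingular, and $P$ converges to a polynomial with exactly these $g$ simple zeros. So $Q$ is good for small $\varepsilon>0$.

\medskip
\textbf{Step 2: Making the periods integral.} The good polynomials whose zeros have sum zero form a nonempty open subset of $\R^{2g}$. On a small ball in this set, identify the groups $H^1(C,\Z)$ with each other, and consider the real analytic map
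\[
\Pi(Q)=\frac{[\Theta]+[\Theta_*]}{2\pi i}\in H^1(C,\R)\cong\R^{2g}.
\]
The involution $(\la,w)\mapsto(\bar\la,\bar w)$ acts by $-1$ on $[\Theta]/2\pi i$ and by $+1$ on $[\Theta_*]/2\pi i$. So $\Pi(Q)$ determines both classes, and both are rational when $\Pi(Q)$ is rational.

The ratio $P_*/P$ is not constant. Otherwise the periods of $\Theta$ would be both real and imaginary, and $\int\Theta$ would be a function on $C$ with a single simple pole, which is impossible for $g\ge1$.

If $\Pi$ had rank less than $2g$ everywhere, the constant rank theorem would give a nonconstant real analytic curve in one of its fibers. Complexifying the parameter of this curve, we would get a family $(Q,P,P_*)$ of kind (B) contradicting Lemma \ref{lem-rigid}. Hence the image of $\Pi$ contains an open set, and $\Pi(Q)$ is rational for some good $Q$.

Replacing $Q(\la)$ by $n^{4g+2}Q(\la/n^2)$ multiplies both classes by $n$. For a suitable positive integer $n$, we obtain a good $Q$ for which $\Theta_1=\Theta$ and $\Theta_2=r\Theta+\Theta_*$ have all their periods in $2\pi i\Z$.

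\medskip
\textbf{Step 3: The potential.} Fix a generic effective divisor $D$ of degree $g$ on $C\setminus\{\infty\}$. For generic $z$, there is a unique function $\psi(z,\cdot)$ which is meromorphic on $C\setminus\{\infty\}$ with poles bounded by $D$, and equals $e^{z\sqrt\la}(1+O(\la^{-1/2}))$ at $\infty$. This Baker--Akhiezer function solves \eqref{eq-ode} with a meromorphic finite-gap potential $q$ whose spectral polynomial is $Q$; see \cite{Kr}.

Let $\mu_k$ be the integral of $\Theta_k$ from a zero of $Q$. Then $e^{\mu_k}$ is single-valued and holomorphic on $C\setminus\{\infty\}$, and equals $\pm e^{\omega_k\sqrt\la}(1+O(\la^{-1/2}))$ at $\infty$. Uniqueness gives $\psi(z+\omega_k,\cdot)=\pm e^{\mu_k}\psi(z,\cdot)$. So $q$ is a Picard potential with periods $1,\tau$, and $P$ is its polynomial \eqref{eq-P}.

On a gap, $\re\mu_1$ is strictly monotone between an endpoint and the zero of $P$, so this zero is not in $\sigma(L)$. The zeros of $P$ in the intervals $I_i$ do lie in $\sigma(L)$. By Lemmas \ref{lem-arcs} and \ref{lem-real}, each $I_i$ is the spine of a fishbone with $k_i$ ribs. These fishbones account for all $g+1$ arcs.
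\end{proof}

\section{The Lam\'e operator on an arbitrary torus}\label{sec-lame}

Let $q=a\wp$ with $a=g(g+1)$. By Hermite's recursion \cite[\S23.7]{WW}, $F$ is a weighted homogeneous element of $\Q[g_2,g_3,\wp,\la]$. It has degree $g$ in both $\la$ and $\wp$, with constant leading coefficients. So the Lam\'e potentials form a family of kind (A) over all of $\HH$, and \eqref{eq-gcd} holds for every $\tau$. Since $\partial_z(\wp^i\,\partial_z\wp)=(4i+6)\wp^{i+2}+\cdots$, we may take
\[
A,B,Q\in\Q[g_2,g_3,\la],\qquad G\in(\partial_z\wp)\,\Q[g_2,g_3,\wp,\la].
\]
In particular $\widehat A,\widehat B,\widehat Q\in\Q(j)[\la]$. We study the critical values of $R=A/B$ through the function
\[
S=\frac BP=\frac1{R+\eta_1}.
\]
A subscript $0$ will denote the limit as $\im\tau\to\infty$.

\begin{lemma}\label{lem-cusp}
With $\la=\mu^2+a\pi^2/3$, we have
\[
P_0=\prod_{k=1}^g(\mu^2+\pi^2k^2),\qquad Q_0=\mu^2P_0^2,\qquad S_0=\sum_{k=1}^g\frac{k}{\mu^2+\pi^2k^2}.
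\]
\end{lemma}

\begin{proof}
In the limit, $\eta_1=\pi^2/3$ and $\wp=\pi^2/\sin^2\pi z-\pi^2/3$. So \eqref{eq-AB} becomes $F_0=P_0-B_0\pi^2/\sin^2\pi z+\partial_zG_0$, where $G_0\to0$ as $\im z\to\pm\infty$. Hence $Q_0=\mu^2P_0^2$ by \eqref{eq-Q}, and
\[
\int_{\frac12-i\infty}^{\frac12+i\infty}(F_0-P_0)\,dz=-2\pi iB_0.
\]
The limit of \eqref{eq-ode} has the Darboux solutions
\[
\psi_\pm=(\partial_z-g\pi\cot\pi z)\cdots(\partial_z-\pi\cot\pi z)\,e^{\pm\mu z}.
\]
For $\mu\notin\pi i\Z$, the $1$-periodic solutions of \eqref{eq-F} are the multiples of $\psi_+\psi_-$. We rescale $\psi_-$ so that $\psi_+\psi_-=F_0$. As $\im z\to\pm\infty$, we have $\psi_+\sim\alpha_\pm e^{\mu z}$ with $\alpha_\pm=\prod_k(\mu\pm\pi ik)$. The primitive \eqref{eq-H} of $F_0$ therefore satisfies
\[
H=P_0\Big(z+\frac1{2\mu}+\partial_\mu\log\alpha_\pm\Big)+o(1).
\]
Thus $-2\pi iB_0=P_0\,\partial_\mu\log(\alpha_+/\alpha_-)$, which is the formula for $S_0$. The formula for $P_0$ follows, because $P_0$ is monic of degree $g$ and $S_0$ has $g$ poles.
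\end{proof}

\begin{proposition}\label{prop-morse}
If $j(\tau)$ is transcendental, then $R$ has $2g-2$ distinct critical values in $\C\cup\{\infty\}$, and none of them is the image of a zero of $Q$.
\end{proposition}

\begin{proof}
We may assume $g\ge2$, and we may replace $R$ by $S$. The assertion is an algebraic property of $\widehat A,\widehat B,\widehat Q\in\Q(j)[\la]$. So it suffices to prove it for a single $\tau$ with $j(\tau)$ transcendental. We find one with $\im\tau$ large.

\medskip
\textbf{Step 1: Location of the critical points.} The rational functions $S$ converge to $S_0$ without loss of degree, hence uniformly on the sphere. So their $2g-2$ critical points tend to those of $S_0$, which are the solutions of
\[
\sum_{k=1}^g\frac{k}{(\mu^2+\pi^2k^2)^2}=0.
\]
There is no solution with $\mu^2$ real. If $\mu^2\notin\R$ and $\re\mu^2\ge-\pi^2$, then no two terms have imaginary parts of opposite signs, and the term $k=2$ is not real. So, choosing $\re\mu>0$, we see that all solutions lie in the two domains
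\[
D_\pm=\{\mu:\ \re\mu>0,\ \re\mu^2<-\pi^2,\ \pm\im\mu>0\}.
\]
We have $\im S_0<0$ on $D_+$ and $\im S_0>0$ on $D_-$. The zeros of $Q_0$ are real, and $S_0$ maps them into $\R\cup\{\infty\}$. Consequently, for large $\im\tau$, no critical value of $S$ is the image of a zero of $Q$, and a critical point coming from $D_+$ never shares its value with one coming from $D_-$.

\medskip
\textbf{Step 2: Variation of $S$.} Put $\epsilon=e^{\pi i\tau}$. The Fourier expansion of $\wp$ gives
\[
\wp(x+\tfrac\tau2)=-\eta_1-8\pi^2\epsilon\cos2\pi x+O(\epsilon^2),
\]
where the error is holomorphic in $\epsilon$ and has mean zero. For $\mu\in D_\pm$, the number $\mu^2$ is a simple eigenvalue of $(\partial_x+\mu)^2$ on $1$-periodic functions. By second order perturbation theory, $(\partial_x+\mu)^2-a\wp(x+\frac\tau2)$ has an eigenvalue
\begin{align*}
\la(\mu,\tau)&=\mu^2+a\eta_1+\sum_\pm\frac{(4\pi^2a\epsilon)^2}{\mu^2-(\mu\pm2\pi i)^2}+O(\epsilon^3)\\
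&=\mu^2+a\eta_1+\frac{8\pi^4a^2\epsilon^2}{\mu^2+\pi^2}+O(\epsilon^3).
\end{align*}
It is holomorphic, and the estimate is locally uniform in $\mu$. This function inverts a branch of $\mu_1$.

Fix relatively compact open sets $\Omega_\pm\subset D_\pm$ containing the critical points of $S_0$. For large $\im\tau$, use $\mu\in\Omega_\pm$ and $\tau$ as coordinates, and denote partial derivatives in these coordinates by subscripts. Then \eqref{eq-P} and \eqref{eq-law} become
\[
(\mu_2)_\mu=\tau-2\pi iS,\qquad (\mu_2)_\tau=\tfrac12\la_\mu.
\]
Comparing the mixed derivatives, we obtain
\begin{equation}\label{eq-St}
4\pi iS_\tau=2-\la_{\mu\mu}=-16a^2\epsilon^2\big(3v^2+4v^3+O(\epsilon)\big),\qquad v=\frac{-\pi^2}{\mu^2+\pi^2}.
\end{equation}
The function $v$ maps $D_\pm$ injectively into the quadrant $\{\re v>0,\ \pm\im v>0\}$. On this quadrant $3v^2+4v^3$ is injective, because its difference quotient
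\[
3(v_1+v_2)+4(v_1^2+v_1v_2+v_2^2)
\]
has nonzero imaginary part. By \eqref{eq-St}, for large $\im\tau$ the function $S_\tau(\cdot,\tau)$ is injective on each of $\Omega_+$ and $\Omega_-$. In particular $S_{\mu\tau}\ne0$ there.

\medskip
\textbf{Step 3: Conclusion.} Choose a disc of such $\tau$ on which the distinct critical points $\nu_i(\tau)\in\Omega_\pm$ of $S$ are holomorphic and have constant multiplicities. Differentiating $S_\mu(\nu_i(\tau),\tau)=0$ gives $S_{\mu\mu}\,d\nu_i/d\tau=-S_{\mu\tau}\ne0$. So all critical points are simple.

The derivative of the critical value $S(\nu_i(\tau),\tau)$ is $S_\tau(\nu_i(\tau),\tau)$. By Step 2, these derivatives are different for different critical points in the same $\Omega_\pm$. Together with Step 1, this shows that the $2g-2$ critical values are distinct for all but countably many $\tau$ in the disc. Some of these $\tau$ have transcendental $j(\tau)$.
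\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lame}]
(1) Choose $\omega\in\C^\times$ such that the lattice $\omega\Lambda_\tau$ has algebraic invariants. By Schneider's theorem \cite{Sch}, the quotient of a quasi-period of such a lattice by the corresponding nonzero period is transcendental. So $\eta_1/\omega^2$ is transcendental. Rescale $Q,A,B$ as in Section \ref{sec-def}, with $\omega^2$ in place of $u$. The rescaled polynomials have algebraic coefficients, and the rescaled zeros of $P/\gcd(A,B)$ are the solutions of $\widehat A/\widehat B=-\eta_1/\omega^2$. They are transcendental, so they are simple and are not zeros of $\widehat Q$.

By \eqref{eq-gcd}, $\gcd(A,B)=\gcd(Q,\partial_\la Q)$. Hence $P$ has order $m-1$ at a zero of $Q$ of order $m$, and order at most $1$ elsewhere. The assertion now follows from \eqref{eq-d}.

(2) By Proposition \ref{prop-family}, applied to the normalization of $q$, the polynomial $Q$ has simple zeros, and $A$ and $B$ are coprime. So the zeros of $P$, with their multiplicities, form the fiber of $R$ over $-\eta_1$.

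If $-\eta_1$ is a critical value of $R$, then by Proposition \ref{prop-morse} one zero of $P$ is double, the others are simple, and none is a zero of $Q$. By \eqref{eq-d}, the only possible exceptional point is the double zero, and there $d=6$.

Otherwise all zeros of $P$ are simple. By \eqref{eq-d}, the exceptional points are then the common zeros of $P$ and $Q$, and each of them is an endpoint with $d=3$. By the theorem of Chen and Lin \cite{CL}, the spectrum of a Lam\'e operator has at most one endpoint with $d\ge3$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} V. Batchenko and F. Gesztesy, \emph{On the spectrum of Schr\"odinger operators with quasi-periodic algebro-geometric KdV potentials}, J. Anal. Math. \textbf{95} (2005), 333--387.

\bibitem{CFL} Z. Chen, E. Fu and C.-S. Lin, \emph{Spectrum of the Lam\'e operator and application, I: Deformation along $\re\tau=\frac12$}, Adv. Math. \textbf{383} (2021), 107699.

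\bibitem{CL} Z. Chen and C.-S. Lin, \emph{Spectrum of the Lam\'e operator and application, II: When an endpoint is a cusp}, Comm. Math. Phys. \textbf{378} (2020), 335--368.

\bibitem{CL2} Z. Chen and C.-S. Lin, \emph{Monodromy of generalized Lam\'e equations with Darboux--Treibich--Verdier potentials: A universal law}, arXiv:2404.01879.

\bibitem{CWW} Y.-C. Chou, C.-L. Wang and P.-S. Wu, \emph{A theory of generalized Lam\'e curves}, arXiv:2604.21880.

\bibitem{CPP} E. Colombo, G. P. Pirola and E. Previato, \emph{Density of elliptic solitons}, J. Reine Angew. Math. \textbf{451} (1994), 161--169.

\bibitem{Fu} E. Fu, \emph{Spectrum of the Lam\'e operator along $\re\tau=1/2$: The genus $3$ case}, arXiv:2111.15059.

\bibitem{Fu2} E. Fu, \emph{Deformation of the spectrum for Darboux--Treibich--Verdier potential along $\re\tau=\frac12$}, J. Spectr. Theory \textbf{13} (2023), 347--381.

\bibitem{GT} F. Gesztesy and V. Tkachenko, \emph{When is a non-self-adjoint Hill operator a spectral operator of scalar type?}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006), 239--242. Full proofs in J. Anal. Math. \textbf{107} (2009), 287--353.

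\bibitem{GUW} F. Gesztesy, K. Unterkofler and R. Weikard, \emph{An explicit characterization of Calogero--Moser systems}, Trans. Amer. Math. Soc. \textbf{358} (2006), 603--656.

\bibitem{GW2} F. Gesztesy and R. Weikard, \emph{Floquet theory revisited}, in: Differential Equations and Mathematical Physics, International Press, Boston, 1995, 67--84.

\bibitem{GW} F. Gesztesy and R. Weikard, \emph{Picard potentials and Hill's equation on a torus}, Acta Math. \textbf{176} (1996), 73--107.

\bibitem{GS} P. G. Grinevich and M. U. Schmidt, \emph{Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations}, Phys. D \textbf{87} (1995), 73--98.

\bibitem{HHV} W. A. Haese-Hill, M. A. Halln\"as and A. P. Veselov, \emph{On the spectra of real and complex Lam\'e operators}, SIGMA \textbf{13} (2017), 049.

\bibitem{Kr} I. M. Krichever, \emph{Methods of algebraic geometry in the theory of non-linear equations}, Russian Math. Surveys \textbf{32} (1977), no. 6, 185--213.

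\bibitem{Ma} K. Mahler, \emph{On algebraic differential equations satisfied by automorphic functions}, J. Austral. Math. Soc. \textbf{10} (1969), 445--450.

\bibitem{PT} L. A. Pastur and V. A. Tkachenko, \emph{Geometry of the spectrum of the one-dimensional Schr\"odinger equation with a periodic complex-valued potential}, Math. Notes \textbf{50} (1991), 1045--1050.

\bibitem{PiT} J. Pila and J. Tsimerman, \emph{Ax--Schanuel for the $j$-function}, Duke Math. J. \textbf{165} (2016), 2587--2605.

\bibitem{RB} F. S. Rofe-Beketov, \emph{The spectrum of non-selfadjoint differential operators with periodic coefficients}, Soviet Math. Dokl. \textbf{4} (1963), 1563--1566.

\bibitem{Sch} Th. Schneider, \emph{Arithmetische Untersuchungen elliptischer Integrale}, Math. Ann. \textbf{113} (1937), 1--13.

\bibitem{Tk} V. A. Tkachenko, \emph{Spectra of non-selfadjoint Hill's operators and a class of Riemann surfaces}, Ann. of Math. \textbf{143} (1996), 181--231.

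\bibitem{Tr} A. Treibich, \emph{Hyperelliptic tangential covers and even elliptic finite-gap potentials, back and forth}, arXiv:2501.16483.

\bibitem{TV} A. Treibich and J.-L. Verdier, \emph{Solitons elliptiques}, in: The Grothendieck Festschrift, Vol. III, Birkh\"auser, Boston, 1990, 437--480.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
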